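# A Lévy–Khintchine theorem for exchangeable fragmentations with arbitrary marks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchamps gave a Lévy–Khintchine representation for exchangeable fragmentations whose blocks carry marks. He assumed that the marks are nonnegative numbers, that the dynamics are self-similar, and that finite blocks are frozen. We remove all three assumptions. We classify fragmentations with marks in any Polish space, under a regularity condition on two labels that is automatic in his theorem. We also classify all extended self-similar fragmentations, of every index, with no additional hypothesis. For nonzero index, this reveals an exceptional family that the Lévy–Khintchine data do not determine.

## 1. Introduction

**Known results.** Bertoin [3, 4] showed that homogeneous and self-similar exchangeable fragmentations are described by an erosion coefficient, a dislocation measure and an index. He later allowed blocks to have finitely many types [5], and Stephenson [16] treated the self-similar version.

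Duchamps [12] introduced *extended self-similar fragmentations* (ESSF), with marks in $[0,\infty)$. His main theorem [12, Theorem 13] describes the ESSF of index $0$ by a quadruple $(c,d,\beta,\Lambda)$, provided they are *non-degenerate*. This means that every finite block has mark $0$ and is therefore frozen. To my knowledge, this is still the most general classification for partitions with a continuum of marks.

In related work, Bertoin and Mallein [8] classify translation-invariant branching particle systems on $\mathbb R$ under an exponential moment condition. Bertoin, Curien and Riera [6] and Curien, Hu and Qian [11] construct self-similar trees from given characteristics. These two works also advance the question of absorption in finite time, which is not considered here.

**What is new.**

- Theorem 1 proves representation, existence and uniqueness for marks in any Polish space. It assumes no self-similarity, non-degeneracy, moment condition or bound on rates.
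- Theorem 2 classifies all invariant fragmentations with marks in a second countable locally compact group. No regularity assumption is needed.
- Theorem 3 classifies all ESSF. It contains the representation in [12, Theorem 13], and it determines exactly when the quadruple and the index fail to determine the process.

The proof in [12] uses invariance to obtain exponential splitting times with constant rates. Without invariance, rates in real time need not exist. We construct a common clock for all splitting times from a single excessive function. We then compute the law of the first split given the whole path of one mark.

## 2. Results

### 2.1 Marked fragmentations

Let $E$ be a Polish space. A *marked partition* of $B\subset\mathbb N$ is a pair $\xi=(\pi,(v_i)_{i\in B})$, where $\pi$ is a partition of $B$ and the marks $v_i\in E$ are constant on blocks. For $n\le\infty$, let $M_n$ be the space of marked partitions of $[n]$, with the product topology. Let $M_n^*$ consist of those with at least two blocks. Write $v(\xi)=v_1$, and write $\xi|_n$ for the restriction to $[n]$.

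Functions and kernels on $E$ are universally measurable. Filtrations are completed and right-continuous.

**Definition.** A *marked fragmentation* is a measurable family $(P_x)_{x\in E}$ of laws of a càdlàg $M_\infty$-valued process $X=(\Pi,V)$. Under $P_x$, it starts from one block with mark $x$, and blocks never merge. It satisfies:

- **(E)** The law of $X$ is invariant under finite permutations of the labels.
- **(B)** Let $n<\infty$, and let $S$ be a stopping time of the filtration $\mathcal F^n$ of $X^n:=X|_n$. Given $\mathcal F^n_S$, on $\{S<\infty\}$, the restrictions of $X_{S+\cdot}$ to the blocks of $X^n_S$ are independent. A block $B$ with mark $y$ evolves as $X|_B$ does under $P_y$.

The *tagged mark* $Y:=V_1$ is then strong Markov in every $\mathcal F^n$. For $n\ge2$, put
$$T_n=\inf\{t:X^n_t\in M_n^*\},\qquad \xi_n=X^n_{T_n}.$$
Right-continuity gives $T_n>0$.

Call $X$ *regular* if:

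- $Y$ is a Hunt process, that is, it also has a Borel semigroup and is quasi-left-continuous;
- $T_2$ is totally inaccessible in $\mathcal F^2$ under every $P_x$.

Both conditions hold if $X^2$ is Feller.

### 2.2 Characteristics

**Paintboxes.** Let $\mathcal Z$ be the set of pairs $z=(\{(s_j,y_j)\}_j,\mu)$. The first entry is an at most countable multiset in $(0,1]\times E$ with $\sum_js_j\le1$. The *dust* $\mu$ is a measure on $E$ of mass $1-\sum_js_j$. We give $\mathcal Z$ its Borel structure by identifying $z$ with the probability measure
$$\sum_js_j\delta_{(s_j,y_j)}+\delta_0\otimes\mu .$$
Let $s_1$ be the largest mass, or $0$ if there is none. Put
$$\mathcal Z^\circ=\{z:s_1<1\},\qquad m_z=\sum_js_j\delta_{y_j}+\mu .$$
Under the paintbox law $\rho_z$ on $M_\infty$, labels choose independently. Each joins block $j$, marked $y_j$, with probability $s_j$, or becomes a singleton marked $y$ with probability $\mu(dy)$.

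Let $e_i(x,y)$ be the marked partition with blocks $\mathbb N\setminus\{i\}$, marked $x$, and $\{i\}$, marked $y$.

**Clocks.** A *clock* of a Hunt process $Y$ is a continuous, strictly increasing additive functional $H$, with $H_\infty=\infty$, that admits a *Lévy kernel* $N$. This means that $N(x,\{x\})=0$, that $N(x,\cdot)$ is finite outside each neighbourhood of $x$, and that
$$E_x\sum_{t:\,Y_t\ne Y_{t-}}W(t,Y_t)=E_x\int_0^\infty\!\!\int W(t,y)\,N(Y_t,dy)\,dH_t\tag{1}$$
for all predictable $W\ge0$. A set $B\subset E$ is *null* if $\int_0^\infty 1_B(Y_t)\,dH_t=0$ almost surely under every $P_x$.

**Admissible data.** These consist of a Hunt process $Y$ with infinite lifetime, a clock $H$ with Lévy kernel $N$, a kernel $c$ from $E$ to $E$, and a kernel $\Lambda$ from $E$ to $\mathcal Z^\circ$. For every $x$ we require:

- **(C1)** The quantity $r(x):=c(x,E)+\int(1-s_1)\,\Lambda(x,dz)$ is finite, and $P_x$-a.s. $\int_0^tr(Y_s)\,dH_s<\infty$ for some $t>0$.
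- **(C2)** $c(x,\cdot)+\int m_z(\cdot)\,\Lambda(x,dz)\le N(x,\cdot)$ on $E\setminus\{x\}$.

Define
$$K(x,\cdot)=\sum_{i\ge1}\int c(x,dy)\,\delta_{e_i(x,y)}+\int\Lambda(x,dz)\,\rho_z,\tag{2}$$
and set $k_n(x,\Gamma)=K(x,\{\xi|_n\in\Gamma\})$ for $\Gamma\subset M_n^*$. The total mass of $k_n(x,\cdot)$ is
$$|k_n|(x)=n\,c(x,E)+\int\Big(1-\sum_js_j^n\Big)\Lambda(x,dz),$$
so $r\le|k_n|\le nr$.

A marked fragmentation *has characteristics* $(Y,H,c,\Lambda)$ if its tagged mark is $Y$ and
$$E_x\big[U(T_n,\xi_n);\,T_n<\infty\big]=E_x\int_0^{T_n}\!\!\int U(t,\eta)\,k_n(Y_t,d\eta)\,dH_t\tag{3}$$
for all $x$, all $n\ge2$ and all $\mathcal F^n$-predictable $U\ge0$.

**Theorem 1.**

(a) *Every regular marked fragmentation has admissible characteristics. Given $H$, the kernels $c$ and $\Lambda$ are unique outside a null set. The random measures $c(Y_t,\cdot)\,dH_t$ and $\Lambda(Y_t,\cdot)\,dH_t$ do not depend on the choice of $H$.*

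(b) *For all admissible data there is exactly one marked fragmentation with these characteristics, and it is regular.*

**Examples.** If $E$ is countable and discrete, each $X^n$ is a Markov chain. Regularity is then automatic, and one can take $H_t=t$. This extends [5] to infinitely many types.

If $Y$ is continuous, (C2) says that all fragments inherit their parent's mark. The fragmentation is then given by a classical erosion coefficient and dislocation measure at each point, run on a clock. The clock cannot be omitted. For instance, let $Y$ be Brownian motion, let $H_t$ be $t$ plus its local time at $0$, and let blocks break only at $0$.

### 2.3 Marks in a group

Let $G$ be a second countable locally compact group with identity $e$. Let $E=G\sqcup\{\partial\}$, with $g\partial=\partial$. Call a marked fragmentation *homogeneous* if it is constant under $P_\partial$, and $P_g$ is obtained from $P_e$ by multiplying all marks on the left by $g$.

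Its tagged mark is a Lévy process in $G$, possibly killed by being sent to $\partial$. We regard its Lévy measure $\lambda$ as a measure on $E\setminus\{e\}$, with $\lambda(\{\partial\})$ the killing rate.

**Theorem 2.** *Every homogeneous marked fragmentation is regular. These fragmentations correspond bijectively to triples consisting of the law of a possibly killed Lévy process in $G$, a finite measure $c$ on $E$, and a measure $\Lambda$ on $\mathcal Z^\circ$, such that*
$$\int(1-s_1)\,d\Lambda<\infty,\qquad c+\int m_z\,\Lambda(dz)\le\lambda\quad\text{on }E\setminus\{e\}.$$
*The clock is $H_t=t$. The kernels at $g$ are the left translates of $c$ and $\Lambda$, and they vanish at $\partial$.*

### 2.4 All extended self-similar fragmentations

We recall [12, Definition 4]. Marks lie in $[0,\infty)$, topologised as a circle by identifying $0$ with $\infty$. An *$\alpha$-ESSF* is an exchangeable, càdlàg, stochastically continuous strong Markov process whose blocks evolve independently. A block with mark $y>0$ evolves like one with mark $1$, with marks multiplied by $y$ and time sped up by $y^\alpha$. Blocks with mark $0$ are frozen.

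For $z\in\mathcal Z$, let $y_1$ be the greatest mark among the blocks of mass $s_1$, or $0$ if there are no blocks. Put $\ell(y)=1_{\{|\log y|\le1\}}\log y$ and $0^{i\theta}=0$.

A *quadruple* $(c,d,\beta,\Lambda)$ consists of a finite measure $c$ on $E=[0,\infty)$, numbers $d\in\mathbb R$ and $\beta\ge0$, and a measure $\Lambda$ on $\mathcal Z\setminus\{s_1=y_1=1\}$ with
$$\int\big(1-s_1+(\log y_1)^2\wedge1\big)\,\Lambda(dz)<\infty.\tag{4}$$

Call a quadruple *exceptional* for $\alpha$ if all of the following hold:

- $c=0$ and $\Lambda$ is carried by $\{s_1=1,\ y_1>0\}$;
- the Lévy process $L$ with exponent $\Psi_1$, given by (5) below, is not deterministic;
- $\alpha L_t\to+\infty$ almost surely.

**Theorem 3.**

(a) *The laws of $0$-ESSF, degenerate or not, correspond bijectively to quadruples. At mark $1$, the splitting rates are given by (2), with $H_t=t$. With the convention $T_1=\infty$, we have $E_1[Y_t^{i\theta};\,t<T_n]=e^{t\Psi_n(\theta)}$, where*
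$$\Psi_1(\theta)=id\theta-\tfrac\beta2\theta^2+\int(y^{i\theta}-1)\,c(dy)+\int\Big(\int y^{i\theta}m_z(dy)-1-i\theta\ell(y_1)\Big)\Lambda(dz)\tag{5}$$
*and, for $n\ge2$,*
$$\Psi_n(\theta)=id\theta-\tfrac\beta2\theta^2-n\,c(E)+\int\Big(\sum_js_j^ny_j^{i\theta}-1-i\theta\ell(y_1)\Big)\Lambda(dz).\tag{6}$$

(b) *Let $\alpha\neq0$. The following list contains each $\alpha$-ESSF exactly once, and nothing else.*

1. *For each quadruple, the Lamperti time change of its $0$-ESSF.*
2. *For each exceptional quadruple and each law of an exchangeable partition that is not almost surely one block, the following process. A single block carries the Lamperti transform of $L$ until the finite time $\zeta=\int_0^\infty e^{-\alpha L_t}dt$. It then breaks according to an independent partition with that law, and all marks are $0$.*

Duchamps's representation is the subfamily of (a) in which $c$ and all dust measures are carried by $\{0\}$. In his notation, $\Psi_n=\psi_n-J_n$.

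The second family in (b) is non-degenerate. So the quadruple attached to a non-degenerate $\alpha$-ESSF in [12, Corollary 15] does not always determine its law. The simplest example, with $\alpha=-2$, is a block whose mark is Brownian motion absorbed at $0$ and which shatters on absorption. Here $Y$ is Hunt but $T_2$ is predictable, so (3) is impossible. Thus the hypothesis on $T_2$ in Theorem 1 cannot be dropped.

## 3. Standard tools

We use the following facts about a Hunt process $Y$; see [2, 10, 15]. Additive functionals are taken in versions that are additive at all times.

**(F1) Excessive functions.** Let $u\ge0$ be bounded and $1$-excessive, meaning that $e^{-t}E_xu(Y_t)\uparrow u(x)$ as $t\downarrow0$. Then $u(Y)$ is right-continuous. Moreover, there is a predictable increasing additive functional $D$ such that
$$e^{-t}u(Y_t)+\int_0^te^{-s}\,dD_s$$
is a martingale under every $P_x$. Its continuous part $D^c$ is an additive functional.

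**(F2) Lévy systems and Motoo's theorem.** The process $Y$ has a clock. If $D$ and $H$ are continuous increasing additive functionals with $dD\ll dH$, then $dD=h(Y)\,dH$ for some function $h$. In particular, a clock plus a continuous increasing additive functional is a clock.

**(F3) Larger filtrations.** A Markov process remains Markov in a larger filtration $\mathcal G$ if and only if, for each $t$, conditional probabilities of events in $\mathcal G_t$ given its whole path depend only on the path up to $t$. In that case its martingales, and hence its compensators, are preserved. A Hunt process that is Markov in $\mathcal G$ is strong Markov in $\mathcal G$.

By (B), the restriction $X|_B$ is Markov in $\mathcal F^n$ for each fixed $B\subset[n]$, so (F3) applies to it.

## 4. Two lemmas

### 4.1 Exchangeable measures

The first lemma extends Kingman's theorem [14]. It uses Aldous's tagging argument [1] and Bertoin's treatment of infinite measures [3], as does [12].

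**Lemma 4.** *Let $K$ be an exchangeable measure on $M_\infty^*$ with $K(1\not\sim2)<\infty$. Then*
$$K=\sum_{i\ge1}\int\gamma(dy',dy)\,\delta_{e_i(y',y)}+\int\Lambda(dz)\,\rho_z$$
*for a unique finite measure $\gamma$ on $E^2$ and a unique measure $\Lambda$ on $\mathcal Z^\circ$. Both are images of restrictions of $K$ under fixed Borel maps, and $\int(1-s_1)\,d\Lambda<\infty$.*

*Proof.* Let $b_i(\xi)$ be the asymptotic frequency of the block of $i$. Let $z(\xi)\in\mathcal Z$ be the weak limit of $m^{-1}\sum_{i\le m}\delta_{(b_i,v_i)}$, when these limits exist. This Borel map is unchanged by permuting or deleting finitely many labels. By the law of large numbers, $z(\xi)=z$ holds $\rho_z$-a.s.

First consider an exchangeable probability measure $Q$ on $M_\infty$. Give the blocks independent uniform tags, and let $W_i$ be the pair formed by the tag and the mark of the block of $i$. The sequence $(W_i)$ is exchangeable, and almost surely $i\sim j$ exactly when $W_i=W_j$.

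By de Finetti's theorem, $(W_i)$ is i.i.d. given a random measure. The atoms of this measure give the pairs $(s_j,y_j)$, and the $E$-marginal of its diffuse part gives $\mu$. Hence
$$Q=\int\rho_z\,Q(z(\xi)\in dz).$$
The same holds for finite exchangeable measures.

Now let $i\ne j$. The restriction of $K$ to $\{i\not\sim j\}$ is finite, and it becomes exchangeable when $i$ and $j$ are deleted. So, $K$-a.e. on this set, $z(\xi)$ exists, and if $s_1=1$ then all labels other than $i,j$ share a block. These countably many sets cover $M_\infty^*$.

On $\{s_1=1\}$, apply this with $i$ outside the block of frequency one and $j$ inside it. Almost everywhere, $i$ is the only label outside that block. Let $\gamma$ be the image under $(v_2,v_1)$ of $K$ restricted to $\{\pi=\{\{1\},\mathbb N\setminus\{1\}\}\}$. Exchangeability gives the first term of the decomposition.

By exchangeability and Fatou's lemma,
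$$K(1\not\sim2)=\lim_{m\to\infty}\int\frac{\#\{2\le j\le m:j\not\sim1\}}{m-1}\,dK\ \ge\int(1-b_1)\,dK\ \ge\int(1-s_1)\,dK.$$
Each invariant set $\{s_1\le1-\varepsilon\}$ therefore has finite measure, and the finite case applies to it. Letting $\varepsilon\downarrow0$ gives the second term, with $\Lambda=K(z(\xi)\in\cdot\,,\,s_1<1)$.

Any decomposition must satisfy these formulas for $\gamma$ and $\Lambda$, which proves uniqueness. ∎

### 4.2 The first split

Fix a Hunt process $Y$, a clock $H$ with Lévy kernel $N$, and a finite kernel $k$ from $E$ to $M_n^*$. Put $I_t=\int_0^t|k|(Y_s)\,dH_s$. Assume that, for every $x$:

1. $k(x,\{v\in\cdot\})\le N(x,\cdot)$ on $E\setminus\{x\}$;
2. $P_x$-a.s., $I_t<\infty$ for some $t>0$.

A *$k$-split* is a triple $(Y,T,\xi)$ on a space with a filtration $\mathcal G$ such that:

- $Y$ is strong Markov in $\mathcal G$, with the given semigroup;
- $T\in(0,\infty]$ is a stopping time, and on $\{T<\infty\}$ the variable $\xi$ is $\mathcal G_T$-measurable with $v(\xi)=Y_T$;
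- formula (3) holds for $(T,\xi,k)$ and all $\mathcal G$-predictable $U\ge0$.

**Lemma 5.** *For each initial law of $Y$, a $k$-split exists and its law is unique. If $S$ is a $\mathcal G$-stopping time, then given $\mathcal G_S$, on $\{S<T\}$, the triple $(Y_{S+\cdot},T-S,\xi)$ has the law of a $k$-split started from $Y_S$.*

*Proof.* **The hazard measure.** By assumption 1 and disintegration, there is a sub-probability kernel $p(x,y,d\eta)$, carried by $\{v(\eta)=y\}$, such that
$$1_{\{v(\eta)\ne x\}}k(x,d\eta)=\int N(x,dy)\,p(x,y,d\eta).$$
Define an optional random measure, depending only on $Y$, by
$$A(dt,d\eta)=\sum_{s:\,Y_s\ne Y_{s-}}\delta_s(dt)\,p(Y_{s-},Y_s,d\eta)+1_{\{v(\eta)=Y_t\}}k(Y_t,d\eta)\,dH_t.$$
It is carried by $\{v(\eta)=Y_t\}$. Since $Y_{t-}=Y_t$ for $dH$-a.e. $t$, formula (1) gives
$$E\int U\,dA=E\iint U(t,\eta)\,k(Y_t,d\eta)\,dH_t\tag{7}$$
for every $U\ge0$ that is predictable for the filtration $\mathcal F^Y$ of $Y$.

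Let $R=\inf\{t:I_t=\infty\}$. By assumption 2 and the strong Markov property, $I_R=\infty$ on $\{R<\infty\}$. So $I$ is continuous as a $[0,\infty]$-valued function, and the times $R_l=\inf\{t:I_t\ge l\}$ increase to $R$.

Put $a_t=A([0,t]\times M_n^*)$. By (7), $Ea_{R_l}\le l$, so $a$ is finite on $[0,R)$. Its jumps are at most $1$. On $[0,R)$, the equation $Z_t=1-\int_0^tZ_{s-}\,da_s$ has the unique solution
$$Z_t=e^{-a^c_t}\prod_{s\le t}(1-\Delta a_s),$$
which is nonincreasing and nonnegative. By (7),
$$E\int_0^{R_l}Z_{t-}\,dI_t=E[1-Z_{R_l}]\le1.$$
Hence $Z_{R-}=0$ on $\{R<\infty\}$, and on that event we set $Z=0$ from $R$ on.

We claim that the law of a $k$-split is given by
$$P(T\in dt,\ \xi\in d\eta\mid Y)=Z_{t-}\,A(dt,d\eta),\qquad t<\infty.\tag{8}$$

**Existence.** Sample $(T,\xi)$ by (8), putting the remaining mass at $T=\infty$. Let $\mathcal G$ be generated by $Y$ and the process that reveals $(T,\xi)$ at time $T$. Since $Z$ and $A$ are adapted, (F3) shows that $Y$ is strong Markov in $\mathcal G$.

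On $[0,T]$, every $\mathcal G$-predictable function agrees with an $\mathcal F^Y$-predictable one. For such a function, (3) follows from (8), (7) and the identity $P(T\ge t\mid Y)=Z_{t-}$.

**Uniqueness.** Take any $k$-split and put $Z'_t=P(T>t\mid Y)$. By (F3), $Z'$ is adapted to $\mathcal F^Y$. Let $F=\prod_if_i(Y_{t_i})$ be a finite product with bounded Borel $f_i\ge0$, and define
$$\Phi(t,y)=\prod_{t_i<t}f_i(Y_{t_i})\cdot E_y\prod_{t_i\ge t}f_i(Y_{t_i-t}).$$
The function $\Phi$ is predictable. By the strong Markov property, $\Phi(t,Y_t)$ is the optional projection of $F$, both in $\mathcal G$ and in $\mathcal F^Y$. So, for Borel $f\ge0$,
$$\begin{aligned}
E[Ff(T,\xi);T<\infty]&=E[\Phi(T,v(\xi))f(T,\xi);T<\infty]\\
&=E\iint Z'_{t-}\Phi(t,v(\eta))f(t,\eta)\,k(Y_t,d\eta)\,dH_t\\
&=E\int Z'_{t-}\Phi(t,Y_t)f(t,\eta)\,A(dt,d\eta)\\
&=E\Big[F\int Z'_{t-}f(t,\eta)\,A(dt,d\eta)\Big].
\end{aligned}$$
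The second line uses (3) and conditioning on $Y$. The third uses (7), and the fourth uses optional projection.

Thus (8) holds with $Z'$ in place of $Z$. In particular, $Z'$ solves the equation defining $Z$, so $Z'=Z$ on $[0,R)$. If $R<\infty$, both vanish from $R$ on. This proves (8).

**Restarting.** Let $\Gamma\in\mathcal G_S$ be a subset of $\{S<T\}$ with positive probability. Under $P(\cdot\mid\Gamma)$, the shifted triple is a $k$-split in $(\mathcal G_{S+t})$, by additivity of $H$. By (8), its law is the mixture over $Y_S$ of the laws with deterministic starting point. As $\Gamma$ is arbitrary, the last assertion follows. ∎

## 5. Proof of Theorem 1(a)

Let $X$ be regular.

### Step 1. A common clock

Write $T=T_2$. Put $u(x)=E_xe^{-T}$ and $g=1-u$. Since $T>0$, we have $g>0$ everywhere. By (B),
$$m_t:=E_x[e^{-T}\mid\mathcal F^2_t]=e^{-T}1_{\{T\le t\}}+e^{-t}u(Y_t)1_{\{t<T\}}.$$
Hence $0\le m_t-e^{-t}u(Y_t)\le1_{\{T\le t\}}$. Taking expectations gives
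$$0\le u(x)-e^{-t}E_xu(Y_t)\le P_x(T\le t).$$
So $u$ is $1$-excessive for $Y$, although $T$ need not be a stopping time of $Y$.

Let $D$ be given by (F1). By (F3), the martingale in (F1) is also an $\mathcal F^2$-martingale. Stop it at $T$ and subtract it from $m$. The result is the martingale
$$e^{-T}g(Y_T)1_{\{T\le t\}}-\int_0^{t\wedge T}e^{-s}\,dD_s.$$
Thus $g(Y_T)1_{\{T\le t\}}$ has compensator $D_{t\wedge T}$. Since $T$ is totally inaccessible, this compensator is continuous, so it equals $D^c_{t\wedge T}$.

Take any clock $H'$ of $Y$ and set $H=H'+D^c$. This is a clock by (F2).

Let $T_{1j}$ be the time at which labels $1$ and $j$ separate. By (E) and (F3), for $2\le j\le n$, the $\mathcal F^n$-compensator of $g(Y_{T_{1j}})1_{\{T_{1j}\le t\}}$ is $D^c_{t\wedge T_{1j}}$.

For Borel $f:M_n^*\to[0,1]$, let $C^f$ be the compensator of $g(Y_{T_n})f(\xi_n)1_{\{T_n\le t\}}$. Since $T_n=\min_{2\le j\le n}T_{1j}$, the single jump of this process is bounded by the sum of the jumps of the pair processes at $T_n$. Therefore
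$$dC^f_t\le n\,1_{\{t\le T_n\}}\,dH_t.\tag{9}$$

### Step 2. Rates

We first note a criterion, valid for any clock.

**Null-set criterion.** *If $\int_0^{T_n}1_B(Y)\,dH=0$ almost surely under every $P_x$, then $B$ is null.*

Indeed, let $S=\inf\{t:\int_0^t1_B(Y)\,dH>0\}$. Then $S>0$ almost surely under every $P_x$. By continuity and additivity, the same functional of $Y_{S+\cdot}$ is zero on $\{S<\infty\}$. The strong Markov property forces $S=\infty$.

Let $\sigma$ be the inverse of $H$. For integers $l\ge1$, define kernels from $E$ to $M_n^*$ by
$$q_l(x,f)=l\,E_x\big[g(Y_{T_n})f(\xi_n);\ T_n\le\sigma_{1/l}\big].$$
By (9), they have mass at most $n$. Property (B) at the stopping time $\sigma_s$ gives
$$1_{\{\sigma_s<T_n\}}\,q_l(Y_{\sigma_s},f)=E_x\big[l\,(C^f_{\sigma_{s+1/l}}-C^f_{\sigma_s})\mid\mathcal F^n_{\sigma_s}\big].$$

By (9), $s\mapsto C^f_{\sigma_s}$ is $n$-Lipschitz. So for almost every $s$ it is almost surely differentiable at $s$. Its derivative is $\mathcal F^n_{\sigma_s}$-measurable, being also a left derivative. By conditional dominated convergence, the right side converges almost surely to this derivative.

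The standard Borel space $M_n^*$ admits a compact metric topology with the same Borel sets. In that topology, let $q(x,\cdot)$ be the weak limit of $q_l(x,\cdot)$ where the limit exists, and zero elsewhere.

Apply the convergence above to a countable dense set of continuous $[0,1]$-valued functions $f$. By Fubini's theorem, almost surely the weak limit exists at $Y_{\sigma_s}$ for almost every $s$ with $\sigma_s<T_n$, and
$$C^f_t=\int_0^{t\wedge T_n}q(Y_s,f)\,dH_s.$$
A monotone class argument extends this to Borel $f$. Since $Y_{T_n}=v(\xi_n)$, the kernel
$$k_n(x,d\eta)=\frac{q(x,d\eta)}{g(v(\eta))}$$
satisfies (3). Taking $U=1$ and using the null-set criterion shows that $|k_n|<\infty$ outside a null set. We set $k_n=0$ on that set.

### Step 3. The form of the rates

This step applies to any clock and any finite kernels $k_n$ satisfying (3). We claim that, outside one null set of points $x$, the following hold for all $n\ge2$:

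- (i) $k_n(x,\cdot)$ is exchangeable;
- (ii) $k_n(x,\Gamma)=k_{n+1}(x,\{\eta|_n\in\Gamma\})$ for $\Gamma\subset M_n^*$;
- (iii) $k_n(x,\{v\in\cdot\})\le N(x,\cdot)$ on $E\setminus\{x\}$.

We use the following comparison. Suppose that functions $a,b\ge0$ satisfy
$$E_x\int_0^{T_n}(\varphi a)(Y)\,dH\le E_x\int_0^{T_n}(\varphi b)(Y)\,dH$$
for all $x$ and all $\varphi:E\to[0,1]$, with finite left side. Then $a\le b$ outside a null set. To see this, take $\varphi=1_{\{a>b\}}$ and use the null-set criterion.

By (3),
$$E_x\big[\varphi(Y_{T_n-});\ T_n<\infty,\ \xi_n\in\Gamma\big]=E_x\int_0^{T_n}\varphi(Y)\,k_n(Y,\Gamma)\,dH.\tag{10}$$
Permuting $[n]$ does not change $(T_n,Y_{T_n-})$. So (E) and the comparison give (i), on letting $\Gamma$ range over a countable generating algebra.

For (ii), observe that, on $\{T_{n+1}<\infty\}$,
$$\{T_n\le T_{n+1},\ \xi_n\in\Gamma\}=\{\xi_{n+1}|_n\in\Gamma\}.$$
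Integrate $\varphi(Y_{T_{n+1}-})$ over this event. By (F3), formula (3) at level $n$ remains valid in $\mathcal F^{n+1}$. Using it at levels $n$ and $n+1$ gives
$$E_x\int_0^{T_{n+1}}\varphi(Y)\,k_n(Y,\Gamma)\,dH=E_x\int_0^{T_{n+1}}\varphi(Y)\,k_{n+1}(Y,\{\eta|_n\in\Gamma\})\,dH.$$
The comparison gives (ii).

For (iii), let $O\subset E$ be open. A jump of $Y$ into $O$ at time $T_n$ is one of its jumps into $O$ during $(0,T_n]$. So (3), (1) and (F3) give
$$E_x\int_0^{T_n}\varphi(Y)\,k_n(Y,\{v\in O\setminus\{Y\}\})\,dH\le E_x\int_0^{T_n}\varphi(Y)\,N(Y,O)\,dH.$$
Apply the comparison to all finite unions $O$ of sets in a countable base. The resulting inequality extends to open sets by monotone limits. It extends to Borel sets by outer regularity away from $x$.

Fix $x$ satisfying (i)–(iii). For each $n$, the restrictions of $k_m(x,\cdot)$ to $\{\eta|_n\in M_n^*\}$, for $m\ge n$, form a consistent family of finite measures. Their Kolmogorov extensions increase with $n$ to a measure $K(x,\cdot)$ on $M_\infty^*$. This measure is exchangeable and measurable in $x$, and it is the only one inducing all the $k_n(x,\cdot)$.

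Lemma 4 gives measures $\gamma_x$ and $\Lambda(x,\cdot)$, measurable in $x$. By (iii) and monotone convergence,
$$K(x,\{v\in\cdot\})\le N(x,\cdot)\quad\text{on }E\setminus\{x\}.\tag{11}$$

As in [12], erosion cannot change the mark of the large block. Let $O$ be a neighbourhood of $x$. Each $i\ge2$ contributes $\gamma_x(y'\notin O)$ to $K(x,\{v\notin O\})$, which is finite by (11). So this contribution is zero, and $\gamma_x=\delta_x\otimes c(x,\cdot)$ for a finite measure $c(x,\cdot)$.

Thus $K$ has the form (2), and (11) is (C2). Set $c=\Lambda=0$ on the excluded null set. Condition (C1) follows from $T_2>0$, $r\le|k_2|$ and
$$E_x\int_0^{T_2}|k_2|(Y)\,dH\le1.$$

Finally, (10) and the comparison determine every $k_n$ outside a null set. By Lemma 4 they determine $c$ and $\Lambda$. For two different clocks, use (F2) to rewrite both sets of characteristics on the sum of the clocks, and apply this uniqueness. ∎

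## 6. Proof of Theorem 1(b)

Fix admissible data. The kernels $k_n$ obtained from (2) satisfy (i)–(iii) above. By (C1), they also satisfy the assumptions of Lemma 5.

**Uniqueness.** In a marked fragmentation with these characteristics, $(Y,T_n,\xi_n)$ is a $k_n$-split. Lemma 5 determines the law of $X^n$ up to and including $T_n$. After that time, (B) expresses it through the laws of $X^m$ for $m<n$. Induction on $n$ proves uniqueness.

**Existence.** We piece processes together, in the manner of [13]. Let $Q^1_x$ be the law of $Y$ started from $x$. For $n\ge2$, define $Q_x^n$ recursively from a $k_n$-split $(Y',T,\xi)$ started at $x$, with the filtration $\mathcal G$ constructed in Lemma 5:

- Before $T$, there is one block, with mark $Y'$.
- At $T$, the process jumps to $\xi$, and the future of $Y'$ is discarded.
- After $T$, the blocks of $\xi$ evolve independently. A block $B$ with mark $y$ has law $Q_y^{|B|}$, relabelled in increasing order.

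The recursion is finite because $|B|<n$, so the paths are càdlàg. The law is measurable in $x$ by (8). We prove four properties together, by induction on $n$.

**(I) The mark $V_1$ has the law of $Y$.** It agrees with $Y'$ up to $T$, since $v(\xi)=Y'_T$. By induction, it then continues as a fresh copy of $Y$ from that point. So does $Y'$, by its strong Markov property in $\mathcal G$.

**(II) The law $Q_x^n$ is exchangeable.** Every functional of $(t,Y'|_{[0,t)})$ is predictable. By (3) and (i), the law of $(T,Y'|_{[0,T)},\xi)$ is therefore unchanged when $\xi$ is permuted. The laws used after $T$ are exchangeable by induction.

**(III) Property (B) holds, with the laws $Q_y^{|B|}$.** Let $S$ be a stopping time. Up to $T$, the natural filtration agrees with $\mathcal G$. So on $\{S<T\}$, the claim follows from the last assertion of Lemma 5.

On $\{S\ge T\}$, condition on the past up to $T$. Then $S-T$ is a stopping time for the joint filtration of the independent processes started from the blocks of $\xi$. Given also the whole paths of all but one of these processes, it is a stopping time for the remaining one.

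By induction, the future of the remaining process has the law prescribed by its state at $S$. This holds conditionally on the past at $S$ and on the futures of the other processes. Applying this to each block of $\xi$ in turn gives the required product law.

By (I) and (III), $V_1$ is strong Markov in the natural filtration. Formula (3) only involves times up to $T$. Hence $(V_1,T,\xi)$ is a $k_n$-split in that filtration.

**(IV) The restriction of $Q_x^n$ to $[n-1]$ is $Q_x^{n-1}$.** For $n=2$, this is (I). For $n\ge3$, let $T'\ge T$ be the first splitting time of $[n-1]$, and let $\xi'$ be the state of $[n-1]$ at that time. We compute the compensator of $\delta_{(T',\xi')}$ in two parts.

By (3) and (ii), the part on $\{T'=T\}$ has compensator
$$1_{\{t\le T\}}\,k_{n-1}(V_1(t),\cdot)\,dH_t.$$
On $\{T'>T\}$, the set $[n-1]$ is a block of $\xi$. It continues with law $Q^{n-1}_{v(\xi)}$, independently of label $n$. By additivity of $H$, this part has compensator
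$$1_{\{T<t\le T'\}}\,k_{n-1}(V_1(t),\cdot)\,dH_t.$$

Adding the two parts shows that $(V_1,T',\xi')$ is a $k_{n-1}$-split. By Lemma 5, the restricted process has the correct law up to and including $T'$. For later times, use (III) at $T'$, and apply (IV) inductively to the block containing $n$, which has fewer than $n$ labels.

Kolmogorov's theorem now gives laws $P_x$ with restrictions $Q_x^n$. Properties (I)–(IV) give (E), (B) and the required tagged mark, and (3) holds by construction. By (3), $T_2$ has a continuous compensator, so it is totally inaccessible. ∎

## 7. Proof of Theorem 2

A possibly killed Lévy process in $G$ is Feller. It has the clock $H_t=t$, with $N(g,\cdot)$ the left translate of $\lambda$ and $N(\partial,\cdot)=0$.

We obtain the rates as in [12, Section 3.1]. Start from a mark in $G$, and let $\tau_n$ be the first time that $[n]$ splits or receives the mark $\partial$. By (B) and homogeneity, given $\mathcal F_t^n$ and on $\{t<\tau_n\}$, the pair
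$$\big(\tau_n-t,\ Y_{\tau_n-}^{-1}X^n_{\tau_n}\big)$$
has a fixed law. So $\tau_n$ is exponential, with some rate $J_n\in[0,\infty)$. If $J_n>0$, it is independent of the second component, whose law we call $\mathcal D_n$.

It follows that (3) holds with $H_t=t$. Here $k_n(g,\cdot)$ is the left translate of $J_n\mathcal D_n$ restricted to $M_n^*$, and $k_n(\partial,\cdot)=0$. In particular, $X$ is regular.

Apply Step 3 of Section 5. Properties (i)–(iii) are invariant under translation, and $G$ is not null. So they hold at every point of $G$. By uniqueness in Lemma 4, the resulting kernels are the translates of their values $c,\Lambda$ at $e$. These values are determined by $X$ and satisfy the stated conditions.

Conversely, translating a triple as in the theorem gives admissible data, since $r$ is bounded. Theorem 1(b) gives a marked fragmentation, and its uniqueness assertion shows that it is homogeneous. ∎

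## 8. Proof of Theorem 3

### Part (a)

Take $G=(0,\infty)$ and $\partial=0$. We first check that $0$-ESSF are the same as homogeneous marked fragmentations.

In a $0$-ESSF, each mark is the exponential of a possibly killed Lévy process. So the paths remain càdlàg when $0$ is made an isolated point. The strong Markov and branching properties give (B).

Conversely, take a homogeneous marked fragmentation, and start it from a general marked partition by running its blocks independently. Property (B) gives the Markov property. There are no fixed jump times, because the marks are Lévy processes and the separation times have continuous compensators.

Each $X^n$ has a semigroup preserving bounded continuous functions, since multiplication of marks is continuous. Approximating stopping times from above by discrete ones therefore gives the strong Markov property of $X$. So $X$ is a $0$-ESSF.

Now take a triple $(Y,c,\Lambda^\circ)$ from Theorem 2. Consider the nonnegative measure
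$$\lambda-c-\int m_z\,\Lambda^\circ(dz)\quad\text{on }E\setminus\{1\}.$$
Map it to $\mathcal Z$ by sending $y$ to the paintbox with one block of mass $1$ and mark $y$. Add the result to $\Lambda^\circ$ and call the sum $\Lambda$. Then
$$\Lambda^\circ=\Lambda|_{\mathcal Z^\circ},\qquad \lambda=\Big(c+\int m_z\,\Lambda(dz)\Big)\Big|_{E\setminus\{1\}}.$$

For bounded $f$,
$$|m_z(f)-f(y_1)|\le2\|f\|_\infty(1-s_1).\tag{12}$$
Take $f=(\log y)^2\wedge1$. Given that $c$ is finite and $\int(1-s_1)\,d\Lambda<\infty$, (12) shows that (4) is equivalent to $\int f\,d\lambda<\infty$. This is exactly the condition for $\lambda$ to be the Lévy measure of a possibly killed Lévy process in $G$.

Next take $f=\ell$. Then (12) shows that (5) is the usual Lévy–Khintchine formula for $\log Y$, up to a finite change of drift determined by $(c,\Lambda)$. So triples correspond bijectively to quadruples.

It remains to prove (6). The function $h_n(t)=E_1[Y_t^{i\theta};\,t<T_n]$ is multiplicative and right-continuous, so it equals $e^{t\Psi_n(\theta)}$ for some $\Psi_n(\theta)$. Decomposing at $T_n$ and using (3) gives
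$$h_1(t)=h_n(t)+b_n\int_0^th_n(s)\,h_1(t-s)\,ds,$$
where $b_n=\int v(\eta)^{i\theta}\,k_n(1,d\eta)$. By (2),
$$b_n=\int y^{i\theta}c(dy)+(n-1)\,c(E)+\int\Big(\int y^{i\theta}m_z(dy)-\sum_js_j^ny_j^{i\theta}\Big)\Lambda(dz).$$
Differentiating at $t=0$ gives $\Psi_n=\Psi_1-b_n$, which is (6).

### Part (b)

We use [12, Proposition 11], which does not assume non-degeneracy. It states that time-changing each label $i$ of an $\alpha$-ESSF by the inverse of $\int_0^\cdot V_i(s)^b\,ds$, with $0^b=0$, gives an $(\alpha-b)$-ESSF.

Applying it to a $0$-ESSF with $b=-\alpha$ gives the first family. Conversely, let $X$ be an $\alpha$-ESSF started from one block with mark $1$. Taking $b=\alpha$ gives a $0$-ESSF $\widetilde X$, and hence a unique quadruple. Each $V_i$ is the Lamperti time change of $\widetilde V_i$.

By (6), two labels of $\widetilde X$ separate or freeze at rate
$$J_2=-\Psi_2(0)=2c(E)+\int\Big(1-\sum_{j:\,y_j>0}s_j^2\Big)\Lambda(dz).$$

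**Case $J_2>0$.** Almost surely, every pair $i,j$ separates or freezes at a finite time $s$ in $\widetilde X$. If it separates, then it separates in $X$ at time $\int_0^s\widetilde V_i(t)^{-\alpha}dt$. If it freezes together, then it never separates in $X$. So $X$ is the Lamperti time change of $\widetilde X$.

**Case $J_2=0$.** Then $c=0$ and $\Lambda$ is carried by $\{s_1=1,\ y_1>0\}$. The process $L=\log\widetilde V_1$ is an unkilled Lévy process. The process $X$ has one block before $\zeta=\int_0^\infty e^{-\alpha L_t}dt$, and it is frozen from $\zeta$ on.

By [9, Theorem 1], $\zeta$ is almost surely finite if $\alpha L_t\to+\infty$, and almost surely infinite otherwise. In the latter case, $X$ belongs to the first family.

Suppose $\zeta<\infty$. Only $\Pi_\zeta$ remains to be described. By the Markov property and scaling, its conditional law given the past at time $t$, on $\{t<\zeta\}$, is one fixed exchangeable law. The events $\Gamma\cap\{t<\zeta\}$, with $\Gamma$ in the past at $t$, form a $\pi$-system whose $\sigma$-field contains $\sigma(V_1)$. Hence $\Pi_\zeta$ is independent of $V_1$.

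If $L$ is deterministic, so is $\zeta$, and stochastic continuity forces $\Pi_\zeta$ to have one block. Otherwise the quadruple is exceptional. In all cases, $X$ belongs to the first family if $\Pi_\zeta$ almost surely has one block, and to the second family if not.

Conversely, take a process in the second family. It is exchangeable, self-similar and càdlàg for the circle topology. It is stochastically continuous, because the convergent exponential functional of a non-deterministic Lévy process has no atoms [7].

It is also strong Markov. Before $\zeta$ it reveals only $V_1$, which is strong Markov and independent of the terminal partition, and from $\zeta$ on it is constant. General initial states are handled by independent copies, as in (III). So it is an $\alpha$-ESSF.

Finally, the process determines both its quadruple and, in the exceptional case, the law of $\Pi_\zeta$. Hence no process appears twice in the list. ∎
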